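# Balayage of δ-subharmonic functions on a cone. Sharp growth and regularity on a single ray

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a closed system of rays with common origin in the plane, or a closed cone in $\mathbb R^d$ that is regular for the Dirichlet problem. A balayage of a δ-subharmonic function $v$ on $S$ is a δ-subharmonic function that is harmonic off $S$ and equals $v$ on $S$ outside a polar set. We give a necessary and sufficient condition for the existence of a balayage with prescribed growth, of finite or infinite order. For $v$ of finite type we construct a balayage of least possible growth, and we find all orders at which finite type can be lost. In the plane we determine, for every $S$ and every order, the exact power of the logarithm in the theorem of Khabibullin, Shmeleva and Abdullina. As an application, completely regular growth on one ray is characterized by a condition on the swept zeros that involves no singular integral and no exceptional set.

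Bibliography: 17 titles.

## §1. Introduction

### 1.1. Background and subject of the paper

Throughout, $d\ge2$, $S\subset\mathbb R^d$ is a closed cone with vertex $0$, different from $\{0\}$ and $\mathbb R^d$, and $D=\mathbb R^d\setminus S$. We assume that $S$ is *regular*, that is, not thin at any of its points. For $d=2$ this is automatic, so $S$ is then an arbitrary closed system of rays in $\mathbb C$.

A *balayage* of a δ-subharmonic function $v$ on $S$ is a δ-subharmonic function $u$ on $\mathbb R^d$ that is harmonic in $D$ and equals $v$ quasi-everywhere (q.e.) on $S$.

Let $B(r)$ and $\overline B(r)$ be the open and closed balls centred at $0$, and let $\mathbb S$ be the unit sphere. For a δ-subharmonic function $f$, a charge (signed Radon measure) $\nu$ and $r\ge1$, put
$$
M(r,f)=\int_{\mathbb S}f(r\theta)\,d\theta,\qquad N(r,\nu)=\int_1^r\frac{|\nu|(\overline B(t))}{t^{d-1}}\,dt,\qquad T(r,f)=M(r,|f|)+N(r,\Delta f).
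$$
Up to normalization and an additive constant, $T$ is the Nevanlinna characteristic. A function $f$ has *finite type at order* $p>0$ if $T(r,f)=O(r^p)$. It has *order at most* $p$ if $T(r,f)=O(r^{p+\varepsilon})$ for every $\varepsilon>0$.

In the plane, classical balayage preserves finite type at order $p$ when all angles complementary to $S$ are smaller than $\pi/p$ [2], [3]. Khabibullin, Shmeleva and Abdullina [1] removed this restriction on the angles. Their main result [1, Theorems A2, 6, 7 and Remark 4.2] gives, for $v$ of finite type at order $p$, a balayage $u=u_+-u_-$ in which $u_\pm$ are subharmonic, harmonic off $S$, and
$$
u_\pm(z)\le O(|z|^p\log^2|z|). \tag{1.1}
$$
They remove one logarithm under a Blaschke condition of genus $p$, or when no complementary angle is a multiple of $\pi/p$. In the latter case they remove both if $p\notin\mathbb N$.

The sequels [4]–[6] concern $p=1$. The closest to our subject is [5]: under the Blaschke condition, sweeping from a half-plane preserves finite upper density and the Lindelöf condition, and hence finite type.

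Here we determine the best possible growth of a balayage.

* Theorem 1 is a criterion for the existence of a balayage of finite $\gamma$-type. The majorant $\gamma$ is arbitrary, as are the dimension and the regular cone.
* Theorem 2 constructs, for $v$ of finite type at order $p$, a balayage whose characteristic is minimal at every radius, up to a constant factor and $O(r^p)$. It is always $O(r^p\log r)$.
* Theorem 3 lists the orders at which the loss of a logarithm occurs.
* Theorem 4 gives the exact exponent of the logarithm in (1.1) for each planar $S$ and each $p$. For a ray, a half-plane or the complement of an angle, the square is never needed. For $S=\mathbb R$ and $p=2$ it is needed.
* Theorem B2 replaces the criterion of completely regular growth in [1, Theorems A4 and 9] by an explicit one.

Several ideas come from earlier work. The balance condition in Theorem 1, and the choice of Fourier coefficients from it, follow Rubel and Taylor [7]; Malyutin [8] developed their method for δ-subharmonic functions in a half-plane. Expansions in Dirichlet eigenfunctions and modified kernels are standard for smooth cones [9], [10]. Logarithmic terms at resonant exponents are familiar from Kondrat'ev's theory [11]. The proof of Theorem B2 uses Azarin's limit sets [12]. Standard potential theory is taken from [13], [14].

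Subsection 1.2 states the results for the simplest system, the ray $\mathbb R^+=[0,+\infty)\subset\mathbb C$.

### 1.2. Balayage on $\mathbb R^+$

#### 1.2.1. Sharp growth of the balayage

For $2p\in\mathbb N$ and $0\le\arg z<2\pi$, put
$$
b(r)=\int_{1<|z|\le r}\operatorname{Im}z^{-p}\,d\Delta v(z).
$$
Boundedness of $b$ is the Blaschke condition of genus $p$ from [1].

**Theorem B1.** *Let $v$ be δ-subharmonic in $\mathbb C$ and of finite type at order $p>0$. It has a balayage $u$ on $\mathbb R^+$ with the following properties.*

1. *If $p+\frac12\notin\mathbb N$, then $T(r,u)=O(r^p)$.*
2. *If $p+\frac12\in\mathbb N$, then $T(r,u)=O\bigl(r^p(1+|b(r)|)\bigr)=O(r^p\log r)$. Every balayage $u'$ satisfies $T(r,u')\ge c\,r^p|b(r)|-O(r^p)$ with $c>0$. Thus a balayage of finite type exists if and only if $b$ is bounded.*
3. *We have $u=u_+-u_-$ with $u_\pm$ subharmonic and harmonic off $\mathbb R^+$. Here $u_\pm\le O(|z|^p)$ if $2p\notin\mathbb N$, or if $p+\frac12\in\mathbb N$ and $b$ is bounded. In the remaining cases $u_\pm\le O(|z|^p\log|z|)$.*

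*For each $p$ with $2p\in\mathbb N$ there is a $v$ for which no balayage has such a decomposition with $u_\pm\le o(|z|^p\log|z|)$.*

For half-integer $p$, part 3 gains one logarithm over [1, Theorem A2], both with and without the Blaschke condition. The proof is in Subsection 4.4.

#### 1.2.2. Completely regular growth on one ray

A subharmonic function $v$ of finite type at order $p$ has *completely regular growth on* $\mathbb R^+$ if $v(x)/x^p$ tends to a finite limit $h$ as $x\to+\infty$ outside a set of zero relative measure.

**Theorem B2.** *Let $v$ be subharmonic in $\mathbb C$ and of finite type at order $p>0$. Let $u$ be any balayage of $v$ on $\mathbb R^+$ of order at most $p$. Put $n(t)=\frac1{2\pi}\Delta u([0,t])$ and $g(t)=n(t)/t^p$. Then $v$ has completely regular growth on $\mathbb R^+$ if and only if the following holds.*

* (a) *For $2p\notin\mathbb N$: the finite limit $\delta=\lim_{t\to\infty}g(t)$ exists. Then $h=\pi\delta\cot\pi p$.*
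* (b) *For $p\in\mathbb N$: the integral $\int_1^{\infty}t^{-p}\,dn(t)$ converges as an improper integral.*
* (c) *For $p+\frac12\in\mathbb N$: there is $\delta\in\mathbb R$ such that $g(xt)-g(t)\to\delta\log x$ as $t\to\infty$, for every $x>0$. Then $h=-\pi^2\delta$.*

Suppose $v=\log|f|$, where $f$ is entire with zeros $z_j\ne0$. By [1, Theorem A2] one may take
$$
n(x)=\#\{j:z_j\in[0,x]\}+\frac1\pi\sum_{z_j\notin\mathbb R^+}\int_{-\sqrt x}^{\sqrt x}\operatorname{Im}\frac{t^q}{\zeta_j^q(t-\zeta_j)}\,dt,
$$
where $q=[2p]$, $\zeta_j^2=z_j$ and $\operatorname{Im}\zeta_j>0$. The criterion of [1] asks that a Hilbert transform of this function have a limit outside an exceptional set.

For $p<\frac12$, criteria in terms of swept zeros go back to [3]. When all zeros lie on the ray, (a) is a theorem of Valiron–Titchmarsh type [12, §5.8]. Condition (c) is of de Haan's type [15, Ch. 3]. The proof is in Subsection 4.5.

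## §2. Harmonic functions and the Green kernel of a cone

Below, $C$ and $c$ are positive constants. They may depend on $S$, on $p$ and on the functions considered, but not on the radii or on the index $k$. We identify δ-subharmonic functions that agree q.e.

### 2.1. The characteristic

Jensen's formula reads
$$
M(r,f)-M(1,f)=\int_1^r\Delta f(\overline B(t))\,t^{1-d}\,dt. \tag{2.1}
$$
Write $f=f_1-f_2$ with $\Delta f_1=(\Delta f)^+$ and $\Delta f_2=(\Delta f)^-$. Then
$$
T(r,f)=2M(r,\max\{f_1,f_2\})-M(1,f_1+f_2).
$$
So $T$ is nondecreasing in $r$. It is clearly subadditive in $f$. For subharmonic $f$ we have $T(r,f)=2M(r,f^+)-M(1,f)$, and $f(x)\le CT(2|x|,f)$ for $|x|\ge1$. We often use the inequality
$$
r^{2-d}|\nu|(\overline B(r))\le CN(2r,\nu),\qquad r\ge1. \tag{2.2}
$$

### 2.2. Harmonic functions vanishing on the cone

**Definition 2.1.** For $0<R\le\infty$, $\mathcal H(R)$ is the space of functions that are continuous in $B(R)$, harmonic in $D\cap B(R)$ and zero on $S\cap B(R)$.

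**Lemma 2.1.** (a) *If $f\in\mathcal H(R)$, then $f^\pm$ are subharmonic, and $T(r,f)\le2M(r,|f|)$ for $1\le r<R$.*

(b) *If $f$ is δ-subharmonic in $B(R)$, harmonic in $D\cap B(R)$ and zero q.e. on $S$, then $f\in\mathcal H(R)$.*

*Proof.* (a) The sub-mean inequality for $f^\pm$ is evident both in $D$ and on $S$. Hence $|\Delta f|\le\Delta|f|$, and (2.1) gives $N(r,\Delta f)\le M(r,|f|)$.

(b) Let $r<R$ and $V=D\cap B(r)$, and let $\omega_x$ be the harmonic measure of $V$. Write $f=f_1-f_2$ with $f_j$ subharmonic and $\Delta f_j$ carried by $S$. The set $V$ is regular, so its Green function vanishes at every point outside $V$. The Poisson–Jensen formula therefore gives $f_j(x)=\int f_j\,d\omega_x$ for $x\in V$. Since $\omega_x$ does not charge polar sets,
$$
f(x)=\int_{\partial B(r)\setminus S}f\,d\omega_x,\qquad x\in V. \tag{2.3}
$$
On $\partial B(r)$ the measure $\omega_x$ is dominated by the harmonic measure of the ball. So $|f|$ is dominated in $V$ by the Poisson integral of $|f|$. As $r<R$ is arbitrary, $f$ is bounded on $D\cap B(r)$ for every $r<R$. The boundary data in (2.3) are thus bounded, and they vanish near each point of $S\cap B(r)$. By regularity, $f(x)\to0$ as $x$ approaches such a point. ∎

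**Remark 2.1.** In (b) it suffices that $f=0$ on $S$ almost everywhere with respect to harmonic measure. For $S=\mathbb R^+\subset\mathbb C$ it therefore suffices that $f=0$ almost everywhere with respect to length.

Let $\Omega=D\cap\mathbb S$. The operator $-\Delta_{\mathbb S}$ with form domain $H^1_0(\Omega)$ has eigenvalues $\lambda_1\le\lambda_2\le\dots$ and a real orthonormal basis of eigenfunctions $\varphi_k$. Extend $\varphi_k$ by zero to $\mathbb S$. Define $\rho_k\ge0$ by $\rho_k(\rho_k+d-2)=\lambda_k$, and put
$$
h_k(x)=|x|^{\rho_k}\varphi_k(x/|x|).
$$
The function $h_k$ is harmonic in $D$. Its product with any smooth radial function compactly supported in $\mathbb R^d\setminus\{0\}$ lies in $H_0^1(D)$. By Wiener's criterion for weak solutions [16, §8.10], $h_k$ tends to zero at every point of $\partial D\setminus\{0\}$. So $\varphi_k$ is continuous on $\mathbb S$.

Moreover $\lambda_1>0$, because otherwise $\varphi_1$ would be a nonzero constant on $\mathbb S$ that vanishes on $S\cap\mathbb S$. Thus $\rho_k>0$ and $h_k\in\mathcal H(\infty)$. We also put
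$$
h_k^*(y)=\frac{|y|^{2-d-\rho_k}\,\varphi_k(y/|y|)}{2\rho_k+d-2}.
$$

**Lemma 2.2.** *We have*
$$
\|\varphi_k\|_\infty\le C(1+\rho_k)^{d/2}\le C2^{\rho_k},\qquad \#\{k:\rho_k\le t\}\le C(1+t)^{d-1}. \tag{2.4}
$$
*Every $f\in\mathcal H(R)$ has a locally uniformly convergent expansion*
$$
f=\sum_kb_kh_k,\qquad b_k=r^{-\rho_k}\int_{\mathbb S}f(r\theta)\varphi_k(\theta)\,d\theta\quad\text{for any }0<r<R. \tag{2.5}
$$

*Proof.* Apply the sub-mean inequality to $h_k^2$ in the ball of radius $\varepsilon=1/(1+\rho_k)$ centred at $\theta\in\mathbb S$. This gives
$$
\varphi_k(\theta)^2\le C\varepsilon^{-d}\int_{B(1+\varepsilon)}h_k^2\le C\varepsilon^{-d}.
$$
By the min–max principle, $\lambda_k$ is at least the $k$th eigenvalue of the whole sphere. This gives the second estimate in (2.4).

Fix $r<R$, and let $f_n$ be the partial sums of (2.5). By Parseval's identity, $f-f_n\to0$ in $L^2(\partial B(r))$. Since $|f-f_n|$ is subharmonic, $f_n\to f$ locally uniformly in $B(r)$. By orthogonality, every smaller radius gives the same coefficients. ∎

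### 2.3. Green potentials

Let $K$ be the fundamental solution with $-\Delta K=\delta_0$. Let $G(x,y)$ be the Green function of $D$, normalized in the same way, and set it equal to zero unless $x$ and $y$ lie in the same component of $D$. For a charge $\nu$ with compact support put $G\nu=\int G(\cdot,y)\,d\nu(y)$.

**Proposition 2.1.** *Let $\nu$ be a charge with compact support.*

(a) *The function $G\nu$ is δ-subharmonic, it vanishes on $S$, and $\Delta G\nu=-\nu$ in $D$. If $\nu\ge0$, then $\nu+\Delta G\nu\ge0$ on $\mathbb R^d$. For $r\ge1$,*
$$
M(r,|G\nu|)\le Cr^{2-d}|\nu|(\mathbb R^d),\qquad T(r,G\nu)\le Cr^{2-d}|\nu|(\mathbb R^d)+2N(r,\nu), \tag{2.6}
$$
*with $C$ independent of $\nu$.*

(b) *If $\nu$ is carried by $\{|y|>R\}$, then $G\nu=\sum_k\bigl(\int h_k^*\,d\nu\bigr)h_k$ in $B(R)$.*

*Proof.* We first show that
$$
M(r,G(\cdot,y))\le Cr^{2-d}\qquad\text{for all }r>0\text{ and all }y. \tag{2.7}
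$$
For $d\ge3$ this follows from $G(x,y)\le K(x-y)$. For $d=2$ we may assume $\mathbb R^+\subset S$. Let $\xi,\zeta$ be the square roots of $x,y$ in the upper half-plane. Then
$$
2\pi G(x,y)\le\log\frac{|\xi-\bar\zeta|}{|\xi-\zeta|}\le\log\Bigl(1+\frac{2|\xi|}{|\xi-\zeta|}\Bigr).
$$
The mean of the last expression over a circle $|\xi|=\mathrm{const}$ is bounded uniformly in $\zeta$. This proves (2.7).

(a) We may assume that $\nu\ge0$ and that $\nu$ is carried by $D$. For $y\in D$, the function $s_y=G(\cdot,y)-K(\cdot-y)$ is harmonic in $D$. By regularity it is continuous and subharmonic in $\mathbb R^d$. By (2.7), the functions $s_y$ with $y$ in a bounded set are bounded in $L^1_{\rm loc}$, and hence locally uniformly bounded above.

So $s=\int s_y\,d\nu(y)$ is subharmonic, it is harmonic in $D$, and $G\nu=K*\nu+s$ q.e. Thus $\Delta G\nu=\nu'-\nu$, where $\nu'=\Delta s\ge0$ is carried by $S$. By (2.1), $N(r,\nu')\le N(r,\nu)+M(r,G\nu)$. Together with (2.7) this gives (2.6).

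(b) By Lemma 2.1, $G\nu\in\mathcal H(R)$. By (2.5) and Fubini's theorem it suffices to prove that
$$
F(y):=\int_{\mathbb S}G(r\theta,y)\varphi_k(\theta)\,d\theta=r^{\rho_k}h_k^*(y)\qquad\text{for }|y|>r.
$$
Put
$$
F_1(y)=\frac{\min\{r,|y|\}^{\rho_k}\max\{r,|y|\}^{2-d-\rho_k}}{2\rho_k+d-2}\,\varphi_k(y/|y|).
$$
The radial derivative of $F_1$ jumps by $-r^{1-d}\varphi_k$ across $\partial B(r)$. Hence $F-F_1$ is harmonic in $D$.

The function $|F|$ is dominated by a Green potential. The function $F_1$ is continuous and vanishes on $S$ and at infinity, so for each $\varepsilon>0$ the function $|F_1|-\varepsilon$ is also dominated by a Green potential. A subharmonic function dominated by a Green potential is nonpositive. Hence $|F-F_1|\le\varepsilon$ for every $\varepsilon>0$, and $F=F_1$. ∎

## §3. Balayage with prescribed growth

### 3.1. Potentials that vanish on the cone

**Definition 3.1.** An *$S$-potential* of a charge $\nu$ is a δ-subharmonic function $w$ on $\mathbb R^d$ such that $w=0$ q.e. on $S$ and $\Delta w=\nu$ in $D$.

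Thus $u$ is a balayage of $v$ exactly when $v-u$ is an $S$-potential of $\Delta v$. For $R\ge1$ put
$$
\nu_R=\nu|_{\overline B(R)},\qquad m_k(R)=\int_{1<|y|\le R}h_k^*\,d\nu .
$$
By (2.2) and (2.4),
$$
|m_k(s)-m_k(r)|\le C\,2^{\rho_k}r^{-\rho_k}N(4r,\nu),\qquad 1\le r\le s\le2r. \tag{3.1}
$$

**Proposition 3.1.** (a) *For every $S$-potential $w$ of $\nu$ there are numbers $a_k$ such that, for all $R>1$,*
$$
w=-G\nu_R+\sum_k\bigl(a_k+m_k(R)\bigr)h_k \tag{3.2}
$$
*in $B(R)$, and*
$$
|a_k+m_k(R)|\le C\,2^{\rho_k}R^{-\rho_k}\bigl(T(R,w)+N(2R,\nu)\bigr). \tag{3.3}
$$

(b) *Conversely, let $J$ be a finite set of indices, and let $L\ge1$. Suppose that numbers $a_k$ and a function $Q$ satisfy*
$$
|a_k+m_k(R)|\le Q(R)\,(L/R)^{\rho_k}\qquad(k\notin J,\ R>1).
$$
*Then formula (3.2), read in $B(R/L)$, defines an $S$-potential $w$ of $\nu$. For $r\ge1$ and $R=2Lr$,*
$$
T\Bigl(r,\;w-\sum_{k\in J}(a_k+m_k(R))h_k\Bigr)\le C\bigl(Q(R)+N(2R,\nu)\bigr). \tag{3.4}
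$$

*Proof.* (a) By Lemma 2.1(b), $w+G\nu_R\in\mathcal H(R)$ for all $R\ge1$. Let $a_k$ be the coefficients (2.5) of $w+G\nu_1$. By Proposition 2.1(b), $G(\nu_R-\nu_1)$ has coefficients $m_k(R)$. This gives (3.2). To get (3.3), estimate the integral in (2.5) by (2.4), (2.6) and (2.2), and let $r\uparrow R$.

(b) By (2.4), $\sum_k\|\varphi_k\|_\infty\lambda^{\rho_k}<\infty$ for $0<\lambda<1$. So the series in (3.2) converges locally uniformly in $B(R/L)$ to an element of $\mathcal H(R/L)$. For $R<R'$, the two right-hand sides of (3.2) differ in $B(R/L)$ by
$$
-G(\nu_{R'}-\nu_R)+\sum_k\bigl(m_k(R')-m_k(R)\bigr)h_k .
$$
This is zero by Proposition 2.1(b). So $w$ is well defined, and it is an $S$-potential of $\nu$.

For $R=2Lr$, the sum over $k\notin J$ is at most $CQ(R)$ in modulus on $\overline B(r)$. Now Lemma 2.1(a), (2.6) and (2.2) give (3.4). ∎

### 3.2. A criterion for finite $\gamma$-type

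Let $\gamma\colon[1,\infty)\to(0,\infty)$ be any nondecreasing function. As in [7], $f$ has *finite $\gamma$-type* if $T(r,f)\le A\gamma(Ar)$ for some $A\ge1$ and all $r\ge1$.

**Theorem 1.** *Let $v$ be a δ-subharmonic function of finite $\gamma$-type on $\mathbb R^d$, and let $\nu=\Delta v$. Then $v$ has a balayage on $S$ of finite $\gamma$-type if and only if there is $A\ge1$ such that*
$$
\biggl|\int_{r<|y|\le s}h_k^*\,d\nu\biggr|\le A^{1+\rho_k}\Bigl(\frac{\gamma(Ar)}{r^{\rho_k}}+\frac{\gamma(As)}{s^{\rho_k}}\Bigr)\qquad\text{for all }k\text{ and }1<r<s. \tag{3.5}
$$

*Proof.* Suppose that $u$ is a balayage of finite $\gamma$-type. Then $w=v-u$ has finite $\gamma$-type. Applying (3.3) at $R=r$ and at $R=s$ gives (3.5).

Conversely, assume (3.5) and fix $k$. For $R>1$ consider the compact interval with centre $-m_k(R)$ and radius $A^{1+\rho_k}\gamma(AR)R^{-\rho_k}$. By (3.5) these intervals meet pairwise, so they have a common point $a_k$. Apply Proposition 3.1(b) with $J=\varnothing$, $L=A$ and $Q(R)=A\gamma(AR)$. It gives an $S$-potential $w$ of finite $\gamma$-type, and $v-w$ is the required balayage. ∎

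For rapid and regular growth there is no obstruction at all.

**Corollary 3.1.** *Suppose that $\log\gamma(e^x)-cx^2$ is convex on $[0,\infty)$ for some $c>0$; an example is $\gamma(r)=\exp r^a$ with $a>0$. Then every function of finite $\gamma$-type has a balayage of finite $\gamma$-type. In particular, every δ-subharmonic function has a balayage on $S$.*

*Proof.* Let $T(r,v)\le A\gamma(Ar)$, and put $\Phi(x)=\log\gamma(4Ae^x)-\rho_kx$. Let $x_1=\log r$ and $x_2=\log s$. By (3.1), the left side of (3.5) is at most
$$
C2^{\rho_k}\sum_je^{\Phi(x_1+j\log2)},
$$
where the sum is over those $j\ge0$ with $x_1+j\log2<x_2$. Since $\Phi-cx^2$ is convex,
$$
\Phi(x)\le\max\{\Phi(x_1)-c(x-x_1)^2,\ \Phi(x_2)-c(x_2-x)^2\}\qquad\text{on }[x_1,x_2].
$$
So the sum is at most $C(e^{\Phi(x_1)}+e^{\Phi(x_2)})$, which gives (3.5). The last assertion holds because every nondecreasing function has a majorant $\gamma$ of this kind. ∎

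## §4. Balayage of functions of finite type

### 4.1. The canonical balayage

Fix $p>0$. Let $J=\{k:\rho_k=p\}$, a finite and possibly empty set. Let $\mathcal H_p$ be the span of the $h_k$ with $k\in J$. For a charge $\nu$ with $N(r,\nu)=O(r^p)$ put
$$
H_r=\sum_{k\in J}m_k(r)h_k\in\mathcal H_p,\qquad \mu(r)=\Bigl(\sum_{k\in J}m_k(r)^2\Bigr)^{1/2}.
$$
Summing (3.1) over dyadic intervals gives
$$
|m_k(s)-m_k(r)|\le C\bigl(1+|\log(s/r)|\bigr),\qquad k\in J,\ \ r,s\ge1. \tag{4.1}
$$
In particular $\mu(r)=O(\log r)$.

For $\rho_k>p$, the same summation shows that $m_k(\infty)$ exists. Take $a_k=0$ for $\rho_k\le p$, and $a_k=-m_k(\infty)$ for $\rho_k>p$. The numbers $\rho_k\ne p$ stay away from $p$, so summing geometric series gives
$$
|a_k+m_k(R)|\le CR^p(2/R)^{\rho_k},\qquad k\notin J,\ R>1. \tag{4.2}
$$
By Proposition 3.1(b) and (4.1), these $a_k$ define an $S$-potential $w$ with
$$
T(r,w-H_r)\le Cr^p,\qquad r\ge1. \tag{4.3}
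$$
For $\nu=\Delta v$ we call $u=v-w$ the *canonical balayage* of $v$.

**Theorem 2.** *Let $v$ be δ-subharmonic on $\mathbb R^d$ and of finite type at order $p$, and let $u$ be its canonical balayage.*

1. *We have $T(r,u+H_r)\le Cr^p$ for $r\ge1$. Consequently $T(r,u)\le Cr^p(1+\mu(r))=O(r^p\log r)$.*
2. *Every balayage $u'$ of $v$ satisfies $T(r,u')\ge c\,r^p\mu(r)-O(r^p)$. So $v$ has a balayage of finite type at order $p$ if and only if $\mu$ is bounded.*
3. *The balayages of order at most $p$ are exactly the functions $u+\sum_{\rho_k\le p}b_kh_k$.*

*Proof.* Part 1 follows from (4.3) and Lemma 2.1(a). Part 2 is (3.3) for $w=v-u'$ and $k\in J$. For part 3, the difference of two balayages lies in $\mathcal H(\infty)$. If its order is at most $p$, then letting $r\to\infty$ in (2.5) gives $b_k=0$ for $\rho_k>p$. ∎

### 4.2. Critical orders

**Definition 4.1.** The order $p$ is *critical* for $S$ if $\mathcal H_p$ contains a function that is not harmonic in the whole space.

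We need a form of the classical Lindelöf condition. Fix a smooth function $\eta\colon[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Write $f_t(x)=t^{-p}f(tx)$.

**Lemma 4.1.** *Let $P$ be a homogeneous harmonic polynomial of degree $p\ge1$, and let $P^*=|y|^{2-d-2p}P$. For every δ-subharmonic $f$ there is a real constant $C_f$ such that, for $t\ge1$,*
$$
\int_{|y|>1}\eta(|y|/t)P^*\,d\Delta f=C_f+\Lambda(f_t),\qquad\text{where }\ \Lambda(F)=\int_{1<|y|<2}F\,\Delta\bigl(\eta(|y|)P^*\bigr)\,dy. \tag{4.4}
$$
*Consequently*
$$
\Bigl|\int_{1<|y|\le t}P^*\,d\Delta f\Bigr|\le C\bigl(1+t^{-p}T(4t,f)\bigr). \tag{4.5}
$$

*Proof.* Apply $\Delta f$ to the test function $(1-\eta(2|y|))\,\eta(|y|/t)P^*(y)$. The function $P^*$ is harmonic off $0$, and the contributions of $\{|y|\le1\}$ do not depend on $t$. Rescaling the shell $t<|y|<2t$ gives (4.4). Then (4.5) follows from (2.2). ∎

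**Theorem 3.** *If $p$ is not critical, every δ-subharmonic function of finite type at order $p$ has a balayage of finite type at order $p$. If $p$ is critical, there is a continuous subharmonic function of finite type at order $p$ all of whose balayages $u'$ satisfy $T(r,u')\ge c\,r^p\log r$ for large $r$.*

*Proof.* Suppose $p$ is not critical. Then each $h_k$ with $k\in J$ is a homogeneous harmonic polynomial $P$, and $h_k^*$ is a multiple of $P^*$. By (4.5), $\mu$ is bounded, and Theorem 2 applies.

Now let $H=|x|^p\varphi(x/|x|)\in\mathcal H_p$ be any function that is not harmonic in $\mathbb R^d$. Put $\mathcal L=\Delta_{\mathbb S}+p(p+d-2)$. Then $\mathcal L\varphi\ne0$ as a distribution on $\mathbb S$. So the linear functional $\psi\mapsto\int\varphi\,\mathcal L\psi\,d\theta$ on $C^\infty(\mathbb S)$ is nonzero.

The set $\{\psi:\mathcal L\psi>0\}$ is open and contains the constant $1$. Hence it contains a $\psi$ with $\int\varphi\,\mathcal L\psi\,d\theta\ne0$. The function $v=|x|^p\psi(x/|x|)$ has $\Delta v=|x|^{p-2}\mathcal L\psi\ge0$, and
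$$
m_k(r)=\frac{\log r}{2p+d-2}\int_{\mathbb S}\varphi_k\,\mathcal L\psi\,d\theta,\qquad k\in J. \tag{4.6}
$$
Thus $\mu(r)=c\log r$ with $c>0$. Apply part 2 of Theorem 2. ∎

### 4.3. Systems of rays in the plane: the exact power of the logarithm

From now on $d=2$. We take the $h_k$ to be the normalized functions $r^\rho\sin\rho(\theta-\alpha)$. Here $\alpha<\theta<\beta$ is an angle complementary to $S$, the number $\rho$ is a positive integer multiple of $\pi/(\beta-\alpha)$, and the function is zero outside this angle. The charge $\Delta h_k$ lies on the sides of the angle, and on each side its density is a constant multiple of $t^{\rho_k-1}$.

Call the angle *resonant* if $p(\beta-\alpha)/\pi\in\mathbb N$. There are finitely many resonant angles. The function $\mu$ is bounded exactly when the Blaschke condition of genus $p$ from [1] holds in each of them.

If $S$ has at least two rays, then $p$ is critical if and only if there is a resonant angle. If $S$ is a single ray, then $p$ is critical if and only if $p+\frac12\in\mathbb N$.

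Let $Z$ be the union of the sides of the resonant angles when $p$ is critical, and let $Z=\varnothing$ otherwise. The charge of every function in $\mathcal H_p$ is carried by $Z$.

**Definition 4.2.** Let $p\in\mathbb N$. A ray $\ell\subset S$ is *one-sided* if, for some $\omega\in\mathbb C$, the polynomial $\operatorname{Re}(\omega z^p)$ is nonnegative on $S$ and positive on $\ell\setminus\{0\}$. For $p\notin\mathbb N$ no ray is one-sided. Put
$$
\kappa=\kappa(S,p)=\begin{cases}2&\text{if }Z\text{ contains a one-sided ray},\\ 0&\text{if }Z=\varnothing\text{ and }S\text{ has no one-sided ray},\\ 1&\text{otherwise.}\end{cases}
$$

By a *decomposition* of a balayage we mean a representation $u=u_+-u_-$ with $u_\pm$ subharmonic in $\mathbb C$ and harmonic off $S$.

**Theorem 4.** *Let $S$ be a closed system of rays in $\mathbb C$, and let $p>0$.*

1. *For every δ-subharmonic $v$ of finite type at order $p$, the canonical balayage has a decomposition with $u_\pm(z)\le O(|z|^p\log^\kappa|z|)$.*
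2. *If $\mu$ is bounded, the exponent $\kappa$ may be replaced by $0$ when $S$ has no one-sided ray, and by $1$ otherwise.*
3. *If $\kappa\ge1$, there is a $v$ of finite type at order $p$ for which no balayage has a decomposition with $u_\pm(z)\le o(|z|^p\log^\kappa|z|)$.*

*Proof of parts 1 and 2.* We use the classical estimate for the Weierstrass–Hadamard integral ([17, Ch. I], [13, §4.2]). If $\tau\ge0$ and $\tau(\overline B(r))=O(r^p\log^jr)$, then there is a subharmonic $s$ with $\Delta s=\tau$ such that, for large $|z|$,
$$
s(z)\le C|z|^p\Bigl(\log^j|z|+\Bigl|\int_{1<|\zeta|\le|z|}\zeta^{-p}\,d\tau(\zeta)\Bigr|\Bigr). \tag{4.7}
$$
The integral term is absent for $p\notin\mathbb N$.

Let $j=0$ if $\mu$ is bounded, and $j=1$ otherwise. By the proof of Theorem 3, $j=1$ is possible only if $Z\ne\varnothing$. Put $\tau=(\Delta u)^-$, a measure carried by $S$. By (4.3) and (2.2),
$$
\tau(\overline B(r))=O(r^p\log^jr),\qquad \tau(\overline B(r)\setminus Z)=O(r^p). \tag{4.8}
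$$
If $p\notin\mathbb N$, let $u_-$ be the function $s$ from (4.7).

If $p\in\mathbb N$, we first add compensating masses. Let $S_0$ be the union of the rays of $S$ that are not one-sided. Let $\Gamma=\{e^{ip\theta}:e^{i\theta}\in S\}$, a compact set. There are two possibilities.

* The point $0$ is interior to the convex hull of $\Gamma$. Then every complex number $\zeta$ is a nonnegative combination of points of a fixed finite subset of $\Gamma$, with coefficients at most $C|\zeta|$.
* The set $\Gamma$ lies in a half-plane $\operatorname{Re}(\omega\zeta)\ge0$, $\omega\neq0$. Then $z^p$ lies on the boundary line for all $z\in S_0$. If $S_0\ne\varnothing$, both unit vectors of this line belong to $\Gamma$; otherwise a small rotation of $\omega$ would make every ray one-sided.

Let $A_n=\{2^n<|z|\le2^{n+1}\}$ for $n\ge0$. In either case there is a measure $\sigma_n\ge0$ on $S\cap\partial B(2^{n+1})$, of mass at most $C\tau(A_n)$, such that
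$$
\int z^{-p}\,d\sigma_n=-\int_{A_n\cap S_0}z^{-p}\,d\tau.
$$
The measure $\tilde\tau=\tau+\sum\sigma_n$ satisfies the first estimate in (4.8), and
$$
\Bigl|\int_{1<|z|\le r}z^{-p}\,d\tilde\tau\Bigr|\le O(\log^jr)+\int_{\{1<|z|\le r\}\setminus S_0}|z|^{-p}\,d\tau .
$$
The last integral vanishes if there is no one-sided ray. By (4.8) it is $O(\log r)$ if $j=0$ or if $Z$ contains no one-sided ray, and it is always $O(\log^2r)$. Let $u_-$ be the function (4.7) for $\tilde\tau$.

In all cases $u_-$ obeys the asserted bound. The function $u_+=u+u_-$ is subharmonic and harmonic off $S$. Since $T(r,u_+)\le T(r,u)+T(r,u_-)$ and $T(r,u)=O(r^p\log^jr)$, it obeys the same bound.

*Proof of part 3.* Suppose a balayage $u'$ has a decomposition with $u'_\pm\le o(|z|^p\log^\kappa|z|)$. Then $T(r,u'_\pm)=o(r^p\log^\kappa r)$. If $\kappa=1$ and $p$ is critical, the function from Theorem 3 already gives a contradiction.

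In the remaining cases there is a one-sided ray $\ell$. Apply (4.5) to $u'_\pm$ with $P=\operatorname{Re}(\omega z^p)$. Since $P^*\ge0$ on $S$, we obtain
$$
\int_{\ell\cap\{1<|z|\le r\}}|z|^{-p}\,d|\Delta u'|=o(\log^\kappa r). \tag{4.9}
$$
By part 3 of Theorem 2, the charges of two balayages of order at most $p$ differ on $\ell$ by a density $(c_0+o(1))t^{p-1}$, with a real constant $c_0$.

*Let $\kappa=1$ and let $p$ be noncritical.* We may assume $\ell=\mathbb R^+$. Put $s=p+i$ and
$$
v(re^{i\theta})=\operatorname{Re}\bigl[r^s\cos s(\theta-\pi)\bigr],\qquad0\le\theta\le2\pi .
$$
This function is continuous, of finite type at order $p$, and harmonic off $\ell$. So it is its own balayage. Its charge has density $\operatorname{Re}(2s\sin(\pi s)\,t^i)\,t^{p-1}$ on $\ell$, and $\sin\pi s\ne0$. Hence $\Delta u'$ has density $(a\cos(\log t+\vartheta)+c_0+o(1))t^{p-1}$ on $\ell$, with $a>0$. The integral in (4.9) is then at least $c\log r$ for large $r$, a contradiction.

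*Let $\kappa=2$.* Take $\ell\subset Z$. For $k\in J$, write the density of $\Delta h_k$ on $\ell$ as $d_kt^{p-1}$. Not all $d_k$ vanish. The charge of $H=\sum d_kh_k$ has density $(\sum d_k^2)t^{p-1}$ on $\ell$, so $H$ is not harmonic.

Take the function $v$ constructed from this $H$ in the proof of Theorem 3. By (4.6), the density of $\Delta H_r$ on $\ell$ is $c_1(\log r)t^{p-1}$ with $c_1\ne0$. Parts 1 and 3 of Theorem 2 now give
$$
|\Delta u'|\bigl(\ell\cap\{r<|z|\le2r\}\bigr)\ge c\,r^p\log r-Cr^p .
$$
Summing over dyadic $r$ shows that the integral in (4.9) is at least $c\log^2r$ for large $r$, again a contradiction. ∎

**Remark 4.1.** For $S=\mathbb R$ and $p=2$, both rays are one-sided and lie in $Z$. So $\kappa=2$, and (1.1) is sharp there.

If $S$ is the complement of one open angle $\alpha<\theta<\beta$, then always $\kappa\le1$. Indeed, let $p\in\mathbb N$ be critical. Then $S$ is a closed angle whose opening is a positive multiple of $\pi/p$. So $\Gamma$ contains both points $\pm e^{ip\beta}$, and $e^{ip\alpha}$ is one of them. Hence neither side is one-sided.

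**Remark 4.2.** Theorems 6 and 7 of [1] assume only $N(r,\Delta v)=O(r^p)$, and they allow an entire harmonic summand in the decomposition. This case is covered too. By (4.7), such a $v$ is the sum of an entire harmonic function and a function $v_0$.

For $p\notin\mathbb N$, the function $v_0$ can be taken of finite type, and Theorem 4 applies to it. For $p\in\mathbb N$ we can arrange $T(r,v_0)=O(r^p\log r)$. Estimate (4.3) still gives (4.8) with $j=1$ for $u=v_0-w$, and the proof above yields the exponent $\max\{\kappa,1\}$.

By Remark 4.1, $\log^2$ can therefore always be replaced by $\log$ in Theorems A2, 6 and 7 of [1].

### 4.4. Proof of Theorem B1

For $S=\mathbb R^+$ we have $\rho_k=k/2$ and $h_k=\pi^{-1/2}r^{k/2}\sin(k\theta/2)$. The charge $\Delta h_k$ is zero for even $k$. For odd $k$ it has density $\pi^{-1/2}k\,t^{k/2-1}$.

So $p$ is critical exactly when $p+\frac12\in\mathbb N$, and then $\mu(r)$ is a constant multiple of $|b(r)|$. The ray is one-sided exactly when $p\in\mathbb N$. Hence $\kappa=1$ for $2p\in\mathbb N$, and $\kappa=0$ otherwise. All assertions now follow from Theorems 2–4, with $u$ the canonical balayage. ∎

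### 4.5. Proof of Theorem B2

**Lemma 4.2.** *Let $f_j$ be δ-subharmonic in $\mathbb C$ and bounded in $L^1_{\rm loc}$, and let $|\Delta f_j|$ be locally uniformly bounded. Then a subsequence converges in $L^1_{\rm loc}(\mathbb C)$. If $f_j\to f$ in $L^1_{\rm loc}(\mathbb C)$, then $f$ is δ-subharmonic, $\Delta f_j\to\Delta f$ weakly, and $f_j\to f$ in $L^1_{\rm loc}(\mathbb R)$.*

*Proof.* Let $\chi_\varepsilon\ge0$ be a radial mollifier supported in $B(\varepsilon)$. Then
$$
|f_j-f_j*\chi_\varepsilon|\le\tfrac1{2\pi}\log^+(\varepsilon/|\cdot|)*|\Delta f_j|\quad\text{q.e.}
$$
The kernel on the right has integral at most $C\varepsilon^2$ over the plane, and at most $C\varepsilon$ over any line. For fixed $\varepsilon$ the functions $f_j*\chi_\varepsilon$ are locally bounded and equicontinuous. This gives compactness.

If $f_j\to f$, the bound on $|\Delta f_j|$ shows that $\Delta f$ is a charge and is the weak limit of $\Delta f_j$. So the displayed inequality also holds for $f$. Since $f_j*\chi_\varepsilon\to f*\chi_\varepsilon$ locally uniformly, convergence on the line follows. ∎

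By part 3 of Theorem 2, changing $u$ changes $n(t)$ by a linear combination of the powers $t^{k/2}$ with $k$ odd and $k\le2p$. This does not affect (a), (b) or (c). So let $u$ be the canonical balayage.

**Step 1. Limit functions.** Put $U^t=(u+H_t)_t=u_t+H_t$. This function is harmonic off $\mathbb R^+$ and equals $v_t$ q.e. on $\mathbb R^+$. By part 1 of Theorem 2 and (4.1), for each $r>0$,
$$
\limsup_{t\to\infty}\Bigl(r^{-2}\int_{B(r)}|U^t|+|\Delta U^t|(\overline B(r))\Bigr)\le Cr^p(1+|\log r|).
$$
So Lemma 4.2 applies to every sequence $t_j\to\infty$. Call the resulting limits *limit functions*. Each limit function $U$ is harmonic off $\mathbb R^+$ and satisfies
$$
\int_{B(r)}|U|\le Cr^{p+2}(1+|\log r|)\qquad\text{for all }r>0. \tag{4.10}
$$
Letting $r\to0$ and $r\to\infty$ in (2.5) shows that a function of $\mathcal H(\infty)$ satisfying (4.10) lies in $\mathcal H_p$. In the same way, an entire harmonic function satisfying (4.10) is zero if $p\notin\mathbb N$. If $p\in\mathbb N$, it is a linear combination of $\operatorname{Re}z^p$ and $\operatorname{Im}z^p$.

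For $F$ harmonic off $\mathbb R^+$, write $n_F(x)=\frac1{2\pi}\Delta F([0,x])$. For $0\le\theta\le2\pi$ define a model function $W$ as follows. In cases (a) and (b),
$$
W=\frac{r^p\cos p(\theta-\pi)}{\cos\pi p},\qquad n_W(x)=\frac{\tan\pi p}{\pi}\,x^p .
$$
In case (c),
$$
W=-\frac1\pi\,\frac{\partial}{\partial s}\,\frac{r^s\cos s(\theta-\pi)}{\sin\pi s}\Big|_{s=p},\qquad n_W(x)=-\frac{x^p\log x}{\pi^2}.
$$
In each case $W$ is harmonic off $\mathbb R^+$, equals $x^p$ on $\mathbb R^+$, and satisfies (4.10).

Completely regular growth with limit $h$ is equivalent to the convergence $v_t(x)\to hx^p$ in measure on bounded intervals of $\mathbb R^+$. By Lemma 4.2, this holds if and only if every limit function equals $hx^p$ almost everywhere on $\mathbb R^+$. By Remark 2.1 and (4.10), it is therefore equivalent to
$$
U\in hW+\mathcal H_p\quad\text{for every limit function }U. \tag{4.11}
$$

**Step 2. A Tauberian condition.** Put
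$$
n^t(x)=n_{U^t}(x)=t^{-p}n(tx)+e(t)x^p .
$$
The term $e(t)x^p$ comes from $H_t$, and it vanishes in cases (a) and (b). For large $t$ the functions $n^t$ are locally uniformly bounded. If $U^{t_j}\to U$, then $n^{t_j}\to n_U$ in the sense of distributions on $(0,\infty)$. We claim that the convergence is pointwise whenever $n_U$ is continuous.

Fix $0<x_1<1<x_2$, and put $R=4x_2t$ and $\nu=\Delta v\ge0$. By (3.2), in $B(R)$,
$$
u+H_t=(v+G\nu_R)+(H_t-H_R)-\sum_{k\notin J}\bigl(a_k+m_k(R)\bigr)h_k .
$$
The first term has a nonnegative charge, by Proposition 2.1(a). By (4.1), (4.2) and the formula for $\Delta h_k$ in Subsection 4.4, the charge of the other terms has density at most $Ct^{p-1}$ in modulus on $[x_1t,x_2t]$. Here $C$ depends on $x_1$ and $x_2$.

So $n^t(x)+Cx$ is nondecreasing on $[x_1,x_2]$, with $C$ independent of $t$. Monotone functions that converge as distributions to a continuous function converge pointwise. This proves the claim.

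**Step 3. Case (a).** Here $\mathcal H_p=\{0\}$. If (4.11) holds, then Step 2 gives $g(t)=n^t(1)\to h\pi^{-1}\tan\pi p$.

Conversely, let $g(t)\to\delta$, and put $h=\pi\delta\cot\pi p$. Then $n^t(x)\to\delta x^p$, so $n_U=n_{hW}$ for every limit function $U$. Hence $U-hW$ is entire harmonic, and by Step 1 it is zero.

**Step 4. Case (c).** Here $\mathcal H_p$ is spanned by $h_{2p}$, and $n_{h_{2p}}$ is a nonzero multiple of $x^p$. Also
$$
x^{-p}n^t(x)-n^t(1)=g(xt)-g(t).
$$
If (4.11) holds, then $n_U(x)=x^p(-h\pi^{-2}\log x+c_U)$ for each limit function $U$. By Step 2, $g(xt)-g(t)\to-h\pi^{-2}\log x$.

Conversely, assume (c) and let $U^{t_j}\to U$. Pass to a subsequence along which $n^{t_j}(1)$ converges. Then $n_U(x)=x^p(\delta\log x+c_U)$. So $U+\pi^2\delta W$ differs from an element of $\mathcal H_p$ by an entire harmonic function, which is zero by Step 1. This is (4.11) with $h=-\pi^2\delta$.

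**Step 5. Case (b).** Here $W=\operatorname{Re}z^p$, and $\mathcal H_p$ is spanned by $\operatorname{Im}z^p$. Use (4.4) with $P=\operatorname{Re}z^p$. By symmetry $\Lambda(\operatorname{Im}z^p)=0$, and by Green's formula $\Lambda(\operatorname{Re}z^p)=2\pi p$. With $I(t)=\int_{(1,t]}x^{-p}\,dn(x)$, formula (4.4) becomes
$$
2\pi I(t)+2\pi\int_{(1,2]}\eta(x)x^{-p}\,dn^t(x)=C_u+\Lambda(U^t). \tag{4.12}
$$
If (4.11) holds, every limit function is harmonic, so $n^t\to0$ pointwise by Step 2. Integration by parts shows that the integral in (4.12) tends to $0$. Moreover $\Lambda(U^t)\to2\pi ph$. Hence $I(t)$ converges.

Conversely, suppose $I(t)$ converges. Integration by parts gives $n(t)=n(1)+\int_{(1,t]}x^p\,dI(x)=o(t^p)$. So $n^t\to0$, and the integral in (4.12) again tends to $0$. Every limit function is then harmonic, so $U=a\operatorname{Re}z^p+a'\operatorname{Im}z^p$ by Step 1. By (4.12), $2\pi pa=2\pi I(\infty)-C_u$. Thus $a$ is the same for all limit functions, which is (4.11) with $h=a$. ∎

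## References

1. B. N. Khabibullin, A. V. Shmeleva, Z. F. Abdullina, *Balayage of measures and subharmonic functions to a system of rays. II. Balayages of finite genus and growth regularity on a single ray*, Algebra i Analiz **32**:1 (2020), 208–243; arXiv:1811.10389. Statement numbers refer to the arXiv version.
2. B. N. Khabibullin, A. V. Shmeleva, *Balayage of measures and subharmonic functions to a system of rays. I. The classical case*, St. Petersburg Math. J. **31** (2020), 117–156.
3. B. N. Khabibullin, *Balayage on a system of rays and entire functions of completely regular growth*, Math. USSR-Izv. **38**:1 (1992), 179–197.
4. B. N. Khabibullin, A. E. Egorova, *Balayage of measures and subharmonic functions on a system of rays. III. Growth of entire functions of exponential type*, arXiv:1903.00887.
5. B. N. Khabibullin, *The Lindelöf condition for charge distribution and balayage*, arXiv:2204.05119.
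6. B. N. Khabibullin, *Balayage of charge distributions and subharmonic functions onto a strip*, arXiv:2204.07461.
7. L. A. Rubel, B. A. Taylor, *A Fourier series method for meromorphic and entire functions*, Bull. Soc. Math. France **96** (1968), 53–96.
8. K. G. Malyutin, *Fourier series and δ-subharmonic functions of finite γ-type in a half-plane*, Sb. Math. **192**:6 (2001), 843–861.
9. H. Yoshida, I. Miyamoto, *Solutions of the Dirichlet problem on a cone with continuous data*, J. Math. Soc. Japan **50**:1 (1998), 71–93.
10. B. Ya. Levin, A. I. Kheyfits, *Asymptotic behavior of subfunctions of the stationary Schrödinger operator*, arXiv:math/0211328.
11. V. A. Kondrat'ev, *Boundary value problems for elliptic equations in domains with conical or angular points*, Trudy Moskov. Mat. Obshch. **16** (1967), 209–292.
12. V. Azarin, *Growth Theory of Subharmonic Functions*, Birkhäuser, 2009.
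13. W. K. Hayman, P. B. Kennedy, *Subharmonic Functions*, Vol. I, Academic Press, 1976.
14. D. H. Armitage, S. J. Gardiner, *Classical Potential Theory*, Springer, 2001.
15. N. H. Bingham, C. M. Goldie, J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.
16. D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
17. B. Ya. Levin, *Distribution of Zeros of Entire Functions*, Amer. Math. Soc., 1980.
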